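\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{Question}{Question}
\newcommand{\df}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cQ}{\mathsf{Q}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cX}{\mathsf{X}}
\newcommand{\cY}{\mathsf{Y}}
\newcommand{\cZ}{\mathsf{Z}}

\title{Regularity, approximation, and undecidability in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We ask whether the occurrence of the Lavrentiev phenomenon can be read off from the Lagrangian when this is a superlinear polynomial with $L_{pp}>0$. For curves in $\R^n$, $n\geq 3$, it cannot. No algorithm decides whether the phenomenon occurs, or whether the minimizers are smooth, even when the degree is bounded, and no effective list of sufficient conditions for either outcome is complete. For scalar problems we give a necessary and sufficient condition for the phenomenon in terms of Newton polygons and Puiseux series, and this condition is decidable.
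\end{abstract}
\maketitle

\section{Introduction}
Consider the problem of minimizing
\[
\LL(u)=\int_a^b L(t,u(t),u'(t))\,dt
\]
among curves $u\colon[a,b]\to\R^n$ with prescribed endpoints. When the Lagrangian $L=L(t,y,p)$ is continuous, and convex and superlinear in $p$, Tonelli's direct method~\cite{Tonelli} supplies an absolutely continuous minimizer. It leaves two questions unanswered. Is the minimizer a classical solution? If not, is its energy at least a limit of energies of Lipschitz curves? Lavrentiev~\cite{Lavrentiev} discovered that the second answer can be negative, and Mani\`a~\cite{Mania} found a polynomial example. Ball and Mizel~\cite{BM} showed that both answers can be negative for a superlinear polynomial with $L_{pp}>0$. We call such polynomials \emph{regular}.

Later work has approached the border between good and bad behaviour from both sides. Conditions which exclude the Lavrentiev phenomenon were given for autonomous problems by Clarke and Vinter~\cite{CV85} and by Alberti and Serra Cassano~\cite{ASC}, and for non-autonomous problems by Mariconda~\cite{Mariconda} and Borowski et al.~\cite{BBCLM}, among many others. In the opposite direction, Davie~\cite{Davie} produced a gap together with any prescribed closed null set of singularities. Gratwick~\cite{Gratwick}, building on work with Preiss~\cite{GP}, constructed continuous Lagrangians whose minimizers have Dini derivatives $\pm\infty$ on a dense set, and for which the minimum is approached neither by Lipschitz curves nor by Lipschitz variations of the minimizer. Exact descriptions of the gap and of regularity are available in terms of value functions~\cite{BuM,SM}, but these are not conditions that can be checked on $L$ itself.

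The examples of Davie and Gratwick are built by making infinitely many choices. A polynomial is specified by finitely many numbers, and one may hope that for regular polynomials the whole matter is one of algebra. The scalar theory offers some encouragement. Clarke and Vinter~\cite{CV86} proved that the singular set then has only finitely many accumulation points, and Heinricher and Mizel~\cite{HM} analysed the gap for a class of scale-invariant problems. We show that the hope is justified for $n=1$ and fails for every $n\geq3$.

In section~\ref{sec:computes} we associate to each iteration of Collatz type a regular polynomial Lagrangian for curves in $\R^3$ (theorem~\ref{thm:main}). If every orbit of the iteration terminates, then all minimizers, for all boundary data, are real-analytic. If some orbit does not, then the Lavrentiev phenomenon occurs. The singular minimizers wind infinitely often around an axis, and one of their components has Dini derivatives $\pm\infty$ at the singular point. The gap persists against all semialgebraic competitors.

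Section~\ref{sec:undecidable} draws the consequences. For $n\geq3$, and in bounded degree, neither the Lavrentiev phenomenon nor its absence is computably enumerable, and the same is true of the regularity of minimizers (theorem~\ref{thm:undecidable}). Both questions remain undecidable when the boundary data are prescribed (theorem~\ref{thm:data}). In section~\ref{sec:scalar} we characterize the scalar regular polynomials which exhibit the phenomenon, by a condition that can be decided (theorem~\ref{thm:scalar}). We do not settle the case $n=2$.

Several ideas are borrowed. The arithmetical iterations are Conway's~\cite{Conway}, and the complexity of their termination was determined by Kurtz and Simon~\cite{KS}; see also Ben-Amram~\cite{BA}. Asarin, Maler, and Pnueli~\cite{AMP} showed that piecewise constant vector fields can compute in three dimensions. We replace inequalities by a single equation in the manner of Motzkin~\cite{Motzkin}, with time as the extra variable. Our lower bounds for Lipschitz curves follow Mani\`a's pattern. The closest results in spirit that we know are the recent proofs by Korda~\cite{Korda} and by Shevchenko, Liu, and Liu~\cite{SLL} that the stability of polynomial vector fields is undecidable. We do not use them: our problems have no constraints, and all the dynamics must be enforced by finiteness of a strictly convex energy.

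\subsection{Notation and terminology}
The euclidean norm is $\|\cdot\|$. A real polynomial $L$ on $\R\times\R^n\times\R^n$ is \emph{regular} if $L_{pp}$ is everywhere positive definite and, for each compact interval of values of $t$, we have $L\geq\omega(\|p\|)$ for a continuous $\omega$ with $\omega(r)/r\to\infty$ as $r\to\infty$. Given an interval and boundary values, we write $m_1$ for the minimum of $\LL$ over admissible curves in $W^{1,1}$, and $m_\infty$ for the infimum over admissible Lipschitz curves. We say that $L$ \emph{exhibits the Lavrentiev phenomenon} if $m_1<m_\infty$ for some such data.

We use three classical facts about a minimizer $u$ for a regular polynomial; see~\cite{BM,BGH}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{EL} If $L$ has degree $D$ in $p$ and $u\in W^{1,D}$ on a compact subinterval, then there $L_p(t,u,u')$ is almost everywhere equal to an indefinite integral of $L_y(t,u,u')$.
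\item\label{analytic} If $u$ is Lipschitz, then it is real-analytic on $[a,b]$.
\item\label{partial} If $n=1$, then $u'$ exists everywhere and is continuous as a map into $[-\infty,\infty]$.
\end{enumerate}
From real algebraic geometry we use Tarski's decision procedure, the curve selection lemma, and the convergent Puiseux expansion of a semialgebraic function of one variable; see~\cite{Tarski,BCR}.

The letters $c$ and $C$ denote positive constants, which may depend on the Lagrangian and on the curve under discussion. We write $f\asymp g$ for $cg\leq f\leq Cg$. Ninth roots are always real.

\section{A variational problem which computes}
\label{sec:computes}
\begin{definition}
A \emph{Conway map} $g$ is given by a modulus $d\geq2$, a non-empty set $I\subseteq\{0,\dots,d-1\}$, and distinct rationals $\alpha_i\geq2$, $i\in I$, such that $\alpha_iN$ is an integer whenever $N\equiv i\pmod d$. For a positive integer $N\equiv i\pmod d$ we set $g(N)\df\alpha_iN$ if $i\in I$, and leave $g(N)$ undefined otherwise. The map is \emph{immortal} if all its iterates are defined at some positive integer, and \emph{mortal} otherwise.
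\end{definition}

\begin{theorem}
\label{thm:main}
From a Conway map $g$ one can compute a polynomial with rational coefficients
\begin{equation}
\label{L}
L(t,y,p)=\sum_{j=1}^3\Big(p_j^2+\big(P_j(t,y)^2+t^{2m}\big)p_j^{2m}\Big),
\end{equation}
of degree bounded in terms of the modulus alone, with the following properties.
\begin{enumerate}[label=(\thelemma.\arabic*)]
\item\label{mortal} If $g$ is mortal, then every minimizer, on every interval and for all boundary values, is real-analytic.
\item\label{immortal} If $g$ is immortal, then for each $\epsilon>0$ there are a rational $T>0$ and $B\in\mathbb{Q}^3$ such that, for the data $u(0)=0$, $u(T)=B$, we have $m_1<\epsilon$, while every admissible $u$ with $\LL(u)\leq1/\epsilon$ satisfies
\begin{equation}
\label{osc}
\limsup_{t\downarrow0}\frac{u_1(t)}{t}=+\infty\quad\text{and}\quad\liminf_{t\downarrow0}\frac{u_1(t)}{t}=-\infty.
\end{equation}
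In particular $m_\infty\geq1/\epsilon$.
\end{enumerate}
\end{theorem}

Such an $L$ is regular, since $L\geq\|p\|^2$ and $L_{pp}\geq2\,\mathrm{Id}$.

We first describe the idea. When $m$ is large, a curve of finite energy can move its $j$th coordinate quickly only where $P_j$ almost vanishes. Standing still costs nothing. We place the zeros of the $P_j$ along a finite system of corridors, each point of which is available at one particular time, and we follow a singular curve backwards in time towards the origin.

The height $z=u_3$ stores the number $N=z^{-1/9}$. At fixed height the curve has to run inwards through a square spiral of width $z$ and pitch $dz/N$. The place where it arrives is determined by $N$ modulo $d$. If $N\equiv i$ for some $i\in I$, it finds there a short passage to a neighbouring strand of the spiral. That strand leads outwards to an exit which belongs to $i$, and from this exit the curve can descend to the height which stores $\alpha_iN$. It reaches the origin only if this can be repeated for ever.

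\subsection{Construction of the corridors}
For $y\in\R^3$ write $z\df y_3$ and $\delta\df z^{10/9}$. For $z>0$ put $N\df z^{-1/9}$ and $\eta\df z^{5/4}$. The number $\eta$ will be the size of our errors. We have
\begin{equation}
\label{scales}
z=N\delta,\qquad N\eta=z^{1/36}\delta=o(\delta)\quad\text{as }z\downarrow0.
\end{equation}
For $i\in I$ let $\lambda_i\df\alpha_i^{-9}\leq1/512$ and $\beta_i\df1/2-\lambda_i$. Let $\lambda_*\df\min_i\lambda_i$, and fix an integer $M\geq3/\lambda_*$. Define
\[
r_i\df z+i\delta,\qquad r_i'\df r_i-\beta_i\delta,\qquad x_i\df2z-\beta_i\delta .
\]

A \emph{corridor} consists of a direction $j\in\{1,2,3\}$, a subset of $\R^3$, and a function $\Theta$ called its \emph{clock}. The subset is defined by five inequalities of the form $\ell(y)\geq\kappa\delta$, where $\ell$ is linear and $\kappa$ is a constant. One of the five is always $z\geq0$, and is omitted from the tables below; an equation counts as two. The clock has the form $\Theta=\ell_0(y)+z^{1/9}\ell_1(y)$ with $\ell_0,\ell_1$ linear. A point $y$ of the corridor is meant to be visited when $t^4=z^5\Theta(y)$.

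The spiral has a right, bottom, left, and top side, denoted $\cQ_1,\dots,\cQ_4$. On each we specify a \emph{radius} $\rho$ and an auxiliary linear function $\zeta$:
\[
\begin{array}{c|c|c|ll|c}
&j&\rho&\multicolumn{2}{c|}{\text{inequalities}}&\zeta\\\hline
\cQ_1&2&y_1&z-\delta/2\leq\rho\leq2z,&d\delta-\rho\leq y_2\leq\rho&10z+y_2\\
\cQ_2&1&-y_2&z-\delta/2\leq\rho\leq2z-d\delta,&-\rho\leq y_1\leq\rho+d\delta&40z+y_1\\
\cQ_3&2&-y_1&z-\delta/2\leq\rho\leq2z-d\delta,&-\rho\leq y_2\leq\rho&30z-y_2\\
\cQ_4&1&y_2&z-\delta/2\leq\rho\leq2z-d\delta,&-\rho\leq y_1\leq\rho&20z-y_1
\end{array}
\]
Put $\sigma\df\rho+z^{1/9}\zeta/50$. Each side gives two corridors: an \emph{inward} one with clock $20z+\sigma$, and an \emph{outward} one with clock $10z-\sigma$. The remaining corridors are these, where $i$ ranges over $I$:
\[
\begin{array}{c|c|ll|c}
&j&\multicolumn{2}{c|}{\text{inequalities}}&\Theta\\\hline
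\cA&2&y_1=2z,&2z\leq y_2\leq Mz&25z+y_2/M\\
\cU_i&1&y_2=d\delta-r_i,&r_i'\leq y_1\leq r_i&17z+y_1/M\\
\cV_i&2&y_1=r_i',&d\delta-r_i\leq y_2\leq d\delta-r_i'&13z-y_2/M\\
\cX_i&2&y_1=x_i,&x_i\leq y_2\leq M\lambda_iz&5z-y_2/M\\
\cY_i&1&y_2=M\lambda_iz,&2\lambda_iz\leq y_1\leq x_i&2z+y_1/M\\
\cZ&3&2y_2=My_1,&2\lambda_*z\leq y_1\leq2z&15y_1
\end{array}
\]
There are at most $10+4d$ corridors. For small $z>0$ we have $\|y\|\leq2Mz$ and $z/M\leq\Theta\leq30z$ on each of them. Except on $\cZ$, the ratio $\Theta/z$ lies in one of the following disjoint ranges:
\begin{equation}
\label{windows}
\begin{array}{ccccccc}
\cA&\text{inward}&\cU_i&\cV_i&\text{outward}&\cX_i&\cY_i\\
{[25,26]}&[20,23]&[17,18]&[12,14]&[7,10]&[4,5]&[2,3]
\end{array}
\end{equation}

The next lemma lists the places at which one can change corridors.

\begin{lemma}
\label{lem:contacts}
Suppose that $y$ satisfies the inequalities of two different corridors with errors $O(\eta)$, and that $z>0$ is sufficiently small.

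Then the two clocks differ at $y$ by at least $\delta/20$, and one of the following holds.
\begin{enumerate}[label=(\thelemma.\arabic*)]
\item\label{corner} The corridors lie on the same side or on adjacent sides of the spiral, and the two radii differ by $0$ or $\pm d\delta$, up to $O(\eta)$. For adjacent sides, $\sigma$ decreases on passing from $\cQ_k$ to $\cQ_{k+1}$, with indices modulo $4$.
\item The corridors form one of the following pairs, and $(y_1,y_2)$ is within $O(\eta)$ of the \emph{junction} shown:
\[
\begin{array}{ll@{\qquad}ll}
\cZ,\cA:&(2z,Mz);&\cA,\cQ_1:&(2z,2z);\\
\cQ_1,\cU_i:&(r_i,d\delta-r_i);&\cU_i,\cV_i:&(r_i',d\delta-r_i);\\
\cV_i,\cQ_1:&(r_i',d\delta-r_i');&\cQ_1,\cX_i:&(x_i,x_i);\\
\cX_i,\cY_i:&(x_i,M\lambda_iz);&\cY_i,\cZ:&(2\lambda_iz,M\lambda_iz).
\end{array}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the plane of height $z$. As $\eta=o(\delta)$, two corridors whose inequalities are incompatible by a margin $c\delta$ cannot both occur. This excludes opposite sides of the spiral. Adjacent sides lie on opposite sides of a common line: $y_1+y_2=d\delta$ for $\cQ_1,\cQ_2$, and a diagonal $y_1=\pm y_2$ for the other three pairs. On the first line the radius falls by $d\delta$ from $\cQ_1$ to $\cQ_2$, while $\zeta$ rises by at most $34z$. On the diagonals the radii agree and $\zeta$ falls by at least $6z$. In each case $\sigma$ falls by at least $\delta/10-O(\eta)$.

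The segments $\cU_i$ and $\cV_i$ lie in $y_1+y_2\leq d\delta$, and each meets the boundary line transversally at the stated junction with $\cQ_1$. They have $-y_2\leq z-\delta$, which separates them from $\cQ_2$. They have $r_i-\delta/2\leq y_1\leq r_i$, which separates different values of $i$. They are within $O(\delta)$ of $(z,-z)$, and so are far from all the remaining corridors.

The segments $\cA$ and $\cX_i$ lie in $y_2\geq y_1$, and meet $\cQ_1$ transversally at their lower ends. They have $y_2\geq2z-\delta/2$, which separates them from the other sides. They lie on distinct vertical lines, at mutual distances at least $c\delta$, with $\cA$ furthest to the right. The segments $\cY_i$ lie at distinct levels $y_2\geq3z$, and end at distance $\beta_i\delta$ from $\cA$. If $\lambda_k<\lambda_i$, then $\cX_k$ ends below $\cY_i$. If $\lambda_k>\lambda_i$, then $x_k-x_i=(\lambda_k-\lambda_i)\delta$, so $\cX_k$ passes to the right of $\cY_i$. Finally, the section of $\cZ$ is the segment from $\lambda_*(2z,Mz)$ to $(2z,Mz)$. It lies in $y_2\geq3z$ and is at distance at least $cz$ from each $\cX_i$. It meets $\cY_i$ and $\cA$ transversally at the stated junctions.

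The remaining assertions about clocks follow from~\eqref{windows}, together with the fact that the clock of $\cZ$ is $30z$ at its junction with $\cA$, and $30\lambda_iz<z$ at its junction with $\cY_i$.
\end{proof}

\subsection{Construction of the Lagrangian}
We now replace each corridor, together with its clock, by a single polynomial. Let
\[
h(t,y)\df(t^4+\|y\|^6)^{25}.
\]
Fix a corridor. For each of its five inequalities $\ell\geq\kappa\delta$ form the polynomial $\ell^9-\kappa^9z^{10}+h$, and call these $\chi_1,\dots,\chi_5$. Let $\chi_6\df(4M)^7t^4-\|y\|^6$, and let
\[
G\df\begin{cases}t^4-z^5\ell_0&\text{if }\ell_1\equiv0,\\(t^4-z^5\ell_0)^9-z^{46}\ell_1^9&\text{otherwise.}\end{cases}
\]
For $(t,y)\neq(0,0)$ define
\begin{equation}
\label{nest}
w_0\df G/h,\qquad w_k\df(w_{k-1}^2-\chi_k)/h\quad(1\leq k\leq6).
\end{equation}
By induction $h^{2^{k+1}-1}w_k$ is a polynomial. So $F\df h^{127}w_6$ is a polynomial with rational coefficients, even in $t$, whose degree is bounded by an absolute constant. We say that the corridor is \emph{open} at $(t,y)$ if $|w_6(t,y)|\leq1$.

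\begin{lemma}
\label{lem:F}
Each corridor has the following properties.
\begin{enumerate}[label=(\thelemma.\arabic*)]
\item\label{positive} $F(0,y)>0$ for $y\neq0$.
\item\label{open} If $(t,y)$ is near the origin, $t>0$, and the corridor is open at $(t,y)$, then $z\asymp t^{2/3}$. Moreover its inequalities, and the equation $t^4=z^5\Theta(y)$, hold with errors $O(t^{11})$.
\item\label{sheet} Consider the points $(t,y)$ with $y$ in the corridor, $z>0$ small, $t>0$, and $1/2\leq t^4/(z^5\Theta)\leq2$. There is a function $R$, smooth near these points and satisfying $|R|+\|\nabla R\|\leq Ct^{10}$ at them, such that $t^4=z^5\Theta+R$ implies $F=0$.
\item\label{inner} For each $C_1$ there is $C$ such that $\|F_y\|\leq C|F|$ whenever $t>0$ is small and $\|y\|\leq C_1t^{5/6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t=0$ and $y\neq0$, then $\chi_6<0$, so $w_6>0$. This is~\ref{positive}.

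Near the origin $|\chi_k|+h\leq1$. So $|w_k|\leq1$ implies, by~\eqref{nest}, that $|w_{k-1}|\leq1$ and $\chi_k\geq-h$. At a point where the corridor is open we therefore have $|G|\leq h$ and $\chi_k\geq-h$ for all $k$. The case $k=6$ gives $\|y\|\leq Ct^{2/3}$, and hence $h\asymp t^{100}$. Since $|\xi-\xi'|^9\leq2^8|\xi^9-\xi'^9|$ for real $\xi,\xi'$, the inequalities and the equation hold with errors $O(h^{1/9})=O(t^{11})$. The equation and $|\Theta|\leq C\|y\|$ give $|z|\geq ct^{2/3}$, and $z\geq-Ct^{11}$ fixes the sign. This proves~\ref{open}.

At the points in~\ref{sheet} we have $z\asymp t^{2/3}$, $h\asymp t^{100}$, and $\chi_k\geq h$ for all $k$. Define $\bar w_6\df0$ and $\bar w_{k-1}\df(\chi_k+h\bar w_k)^{1/2}$. By downward induction $h^{1/2}\leq\bar w_k\leq1$ and $\|\nabla\bar w_k\|\leq Ch^{-1/2}$ for $k\leq5$. So $h\bar w_0$ and its gradient are $O(t^{50})$. If $G=h\bar w_0$, then $w_k=\bar w_k$ for all $k$, and $F=0$. When $\ell_1\equiv0$ we take $R\df h\bar w_0$. Otherwise we are on the spiral, where $|\ell_1|\asymp z$, and we take
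\[
R\df(\xi^9+h\bar w_0)^{1/9}-\xi,\qquad\text{where }\xi\df z^{46/9}\ell_1 .
\]
The required bound follows because $|\xi|^9\asymp t^{110/3}$.

In the region of~\ref{inner} we have $\|y\|^5=o(t^4)$. Hence $G$ is asymptotic to $t^4$ or to $t^{36}$, and $\|G_y\|\leq CG$ and $\|h_y\|\leq Ch$. So $w_0\geq2$ and $\|\nabla_yw_0\|\leq Cw_0$. By~\eqref{nest} and induction, $w_k\geq w_{k-1}^2/(2h)\geq2$ and $\|\nabla_yw_k\|\leq Cw_k$ for $1\leq k\leq6$. This gives~\ref{inner}.
\end{proof}

Let $P_j$ be the product of the polynomials $F$ over all corridors of direction $j$. Let $H\df12700(10+4d)$ and $m\df6H+3$, and define $L$ by~\eqref{L}. This is computable from $g$, and its degree is bounded in terms of $d$.

\subsection{Curves of finite energy}
Given a curve $u$, we call a corridor open at time $t$ if it is open at $(t,u(t))$. A coordinate is almost frozen unless a corridor of its direction is open.

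\begin{lemma}
\label{lem:frozen}
Let $T\leq1$ and $u\in W^{1,1}((0,T);\R^3)$, and let $O_j$ be the set of times at which some corridor of direction $j$ is open.

Then for $0<t\leq T$,
\[
\int_{(0,t)\setminus O_j}|u_j'|\leq(2+\LL(u))\,t^{5/6}.
\]
\end{lemma}
\begin{proof}
For $s\notin O_j$ each factor of $P_j(s,u(s))$ has modulus greater than $h^{127}\geq s^{12700}$, so $|P_j|\geq s^H$. Distinguishing whether $|u_j'|\leq s^{-1/6}$ or not, and using $(2m-1)/6=2H+5/6$, we obtain
\[
|u_j'|\leq s^{-1/6}+s^{(2m-1)/6}|u_j'|^{2m}\leq s^{-1/6}+t^{5/6}P_j^2|u_j'|^{2m}
\]
for such $s\leq t$. It remains to integrate.
\end{proof}

The following lemma is the main step. It shows that a singular curve has no choice but to carry out the iteration.

\begin{lemma}
\label{lem:dichotomy}
Let $u\in W^{1,1}((0,T);\R^3)$ satisfy $u(0)=0$ and $\LL(u)<\infty$.

Then either $\|u(t)\|=O(t^{5/6})$ as $t\downarrow0$, or $g$ is immortal and $u$ satisfies~\eqref{osc}.
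\end{lemma}
\begin{proof}
We may shorten the interval as we please. If no corridor is open at small times, then lemma~\ref{lem:frozen} gives the first alternative. So suppose that corridors are open at arbitrarily small times. At such a time, \ref{open} gives $z=u_3(t)\asymp t^{2/3}$, so that $t^{5/6}\asymp\eta$, and
\begin{equation}
\label{clock}
\Theta(u(t))=t^4/z^5+O(\eta).
\end{equation}

\emph{Blocks.} By~\eqref{clock} and lemma~\ref{lem:contacts}, no two corridors are open simultaneously. The sets of times at which the various corridors are open are thus disjoint and relatively closed in $(0,T]$. A \emph{block} is a maximal set of times at which one corridor is open and between which no other is open. Only finitely many blocks meet any compact subset of $(0,T]$. We list the blocks in order of \emph{decreasing} time, and words such as ``next'' and ``end'' refer to this order.

Let $t$ be the end of one block and $t'<t$ the beginning of the next. By lemma~\ref{lem:frozen}, $u(t')=u(t)+O(\eta)$. So lemma~\ref{lem:contacts} applies to the two corridors at $u(t)$. Their clocks differ by at least $\delta/20$, and by~\eqref{clock} the old clock minus the new one is $(t^4-t'^4)/z^5+O(\eta)$. Therefore
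\begin{equation}
\label{falls}
\text{the new clock is the smaller one, and }t^4-t'^4\geq cz^5\delta.
\end{equation}

If $\cZ$ were never open near $0$, lemma~\ref{lem:frozen} would give $u_3=O(t^{5/6})$, contrary to $z\asymp t^{2/3}$. If only $\cZ$ were open near $0$, it would give $u_1=O(t^{5/6})$, contrary to the inequality $y_1\geq2\lambda_*z$ of $\cZ$. Hence there are infinitely many $\cZ$-blocks. We call the stretch between two successive ones a \emph{round}.

\emph{The course of a round.} Fix a round close to $0$, and let $z,\delta,N,\eta$ take their values at its beginning. During the round $u_3=z+O(\eta)$, by lemma~\ref{lem:frozen}. As $t^4\leq Cz^6$, it follows from~\eqref{falls} that the round contains $O(z/\delta)=O(N)$ blocks.

A change from $\cZ$ to $\cY_i$, or from $\cA$ to $\cZ$, would increase the clock. So by lemma~\ref{lem:contacts} and~\eqref{falls} the round begins with $\cA$ and ends with some $\cY_i$. By~\eqref{clock}, \eqref{windows}, and the list of junctions, its blocks are, in order,
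\[
\cA,\ \text{inward blocks},\ \text{at most one }\cU,\ \text{at most one }\cV,\ \text{outward blocks},\ \cX_i,\ \cY_i .
\]
The curve enters the spiral with radius $2z+O(\eta)$, and finally leaves it with radius $x_i+O(\eta)$.

During a block on the spiral the radius is, up to sign, a coordinate other than that of the direction of the corridor. So it varies by $O(\eta)$. Between two consecutive such blocks it changes by a multiple of $d\delta$, up to $O(\eta)$, by~\ref{corner}. The sum of all these errors is $O(N\eta)$, which is $o(\delta)$ by~\eqref{scales}. An excursion into a single $\cU$ or a single $\cV$ leaves and rejoins the spiral at the same junction, and so changes the radius only by $O(\eta)$. But $2z-x_i=\beta_i\delta$, and $0<\beta_i<1/2$. The round must therefore contain an excursion $\cU_k,\cV_k$ for some $k\in I$, and
\[
2z\equiv r_k+o(\delta),\qquad r_k'\equiv x_i+o(\delta)\pmod{d\delta}.
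\]
Together these give $\beta_k\equiv\beta_i+o(1)\pmod d$, so $k=i$. Dividing the first by $\delta$, we conclude that
\begin{equation}
\label{residue}
N\equiv i+o(1)\pmod d.
\end{equation}

\emph{The next round.} At the beginning of the following $\cZ$-block we have $u_1=2\lambda_iz+O(\eta)$, and this persists throughout the block by lemma~\ref{lem:frozen}. The block ends at the junction with $\cA$, at a height $z'\leq Cz$, where $u_1=2z'+O(\eta)$. So $z'=\lambda_iz+O(\eta)$, and
\begin{equation}
\label{step}
N'\df z'^{-1/9}=\alpha_iN\big(1+O(z^{1/4})\big)=\alpha_iN+o(1).
\end{equation}
By~\eqref{residue} and~\eqref{step}, from some round onwards the integers nearest to the successive values of $N$ form an infinite orbit of $g$. Thus $g$ is immortal.

Finally, the inward blocks of a round begin and end on $\cQ_1$, and take the radius from about $2z$ to about $z$. By~\ref{corner} and~\eqref{falls} they visit the sides in cyclic order. So each round contains times at which $u_1\geq z/2$, and times at which $u_1\leq-z/2$. Since $z\asymp t^{2/3}$, this proves~\eqref{osc}.
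\end{proof}

\subsection{Regularity}
We prove~\ref{mortal}. Let $g$ be mortal, and let $u$ be a minimizer on $[a,b]$. By~\ref{positive}, the coefficients $P_j^2+t^{2m}$ are positive except at $(0,0)$. So on any compact subinterval on which the graph of $u$ avoids this point, $u\in W^{1,2m}$ and~\ref{EL} applies. Since $|L_{p_j}|\geq2|p_j|$, the derivative $u'$ is bounded there.

Suppose that $0\in[a,b)$ and $u(0)=0$. Lemma~\ref{lem:dichotomy} gives $\|u(t)\|=O(t^{5/6})$ as $t\downarrow0$. By~\ref{inner}, $\|L_y\|\leq CL$ along $u$ for small $t>0$. So $L_y$ is integrable up to $0$, and~\ref{EL} shows that $L_p$, and hence $u'$, is bounded on a right neighbourhood of $0$. The same argument applies on the left, because $L$ is even in $t$ and in $p$. Thus $u$ is Lipschitz on $[a,b]$, and real-analytic by~\ref{analytic}.

\subsection{Singularity}
We prove~\ref{immortal}. Suppose that $g$ has an infinite orbit. It tends to infinity, so we may assume that all its terms are large. For a term $N=dq+i$, where $i\in I$, set $z=N^{-9}$. We follow the polygonal path below, starting at $(2z,Mz,z)$.
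\begin{enumerate}[label=(\roman*)]
\item Go down $\cA$, and down $\cQ_1$ at radius $2z$. Make $q$ circuits $\cQ_2,\cQ_3,\cQ_4,\cQ_1$, using the inward corridors. Each lowers the radius by $d\delta$, so we finish at the bottom of $\cQ_1$ with radius $2z-qd\delta=r_i$.
\item Go left along $\cU_i$ and up $\cV_i$.
\item Go up $\cQ_1$ at radius $r_i'$, and make $q$ circuits $\cQ_4,\cQ_3,\cQ_2,\cQ_1$, using the outward corridors. We finish at the top of $\cQ_1$ with radius $r_i'+qd\delta=x_i$.
\item Go up $\cX_i$ and left along $\cY_i$. Then lower the height along $\cZ$ to $z'=\lambda_iz=g(N)^{-9}$.
\end{enumerate}
We arrive at $(2z',Mz',z')$, and continue with $g(N)$. This gives an infinite path converging to the origin, each segment of which lies in a corridor and has the direction of that corridor.

The tables show that along each segment $z^5\Theta$ decreases, at a rate of at least $cz^{46/9}$ per unit length. At each corner it drops by at least $z^5\delta/20$, by lemma~\ref{lem:contacts} and~\eqref{windows}. On each segment we assign to the point $y$ the time $t>0$ solving $t^4=z^5\Theta(y)+R(t,y)$. By~\ref{sheet} and the implicit function theorem, this time is well defined and smooth, satisfies $t\asymp z^{3/2}$, and decreases at a rate of at least
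\[
cz^{46/9}t^{-3}\asymp t^{11/27}.
\]
It drops strictly at each corner, since $R=o(z^5\delta)$. Let $v(t)$ be the curve which traverses the segments at these times and rests at each corner in between, and put $v(0)=0$.

Then $\|v'(t)\|\leq Ct^{-11/27}$, so $v\in W^{1,2}$. At almost every time either $v_j'=0$ or $P_j(t,v(t))=0$, by~\ref{sheet}. Hence
\[
\int_0^TL(t,v,v')\,dt\leq C\int_0^Tt^{-22/27}\,dt\leq CT^{5/27}.
\]
The curve rests at the rational point $B=(2z,Mz,z)$ during an interval of positive length, on which $t^4\leq31z^6$. Choosing $T$ rational in this interval, we obtain
\begin{equation}
\label{cheap}
\text{rational data with $T$ arbitrarily small, }\|B\|\geq T^{2/3},\text{ and }m_1\leq CT^{5/27}.
\end{equation}

On the other hand, by~\ref{open} there is a rational $c_0\in(0,1)$ such that for small $T\leq1$,
\begin{equation}
\label{closed}
\text{no corridor is open on }\{(t,y):0<t\leq T,\ \|y\|\leq c_0t^{2/3}\}.
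\end{equation}
Suppose that~\eqref{closed} holds, that $\|u(t)\|=O(t^{5/6})$, and that $\|u(T)\|\geq T^{2/3}$. There is a least $t_1\in(0,T]$ with $\|u(t_1)\|=c_0t_1^{2/3}$. Lemma~\ref{lem:frozen} gives $c_0t_1^{2/3}\leq3(2+\LL(u))t_1^{5/6}$, and so
\begin{equation}
\label{barrier}
\LL(u)\geq c_0T^{-1/6}/3-2.
\end{equation}
Take the data~\eqref{cheap}, with $T$ so small that $m_1<\epsilon$ and the right-hand side of~\eqref{barrier} exceeds $1/\epsilon$. An admissible curve with $\LL(u)\leq1/\epsilon$ is then not $O(t^{5/6})$, so it satisfies~\eqref{osc} by lemma~\ref{lem:dichotomy}. This completes the proof of theorem~\ref{thm:main}.

\section{Approximation and decidability}
\label{sec:undecidable}
Let $\mathscr P_{n,D}$ be the set of polynomials with rational coefficients and degree at most $D$ which have the form
\[
\sum_{j=1}^n\big(p_j^2+a_j(t,y)p_j^{2m}\big),\qquad m\geq1,\quad a_j\geq0 .
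\]
All of these are regular.

\begin{Question}
Can one decide from the coefficients of $L\in\mathscr P_{n,D}$ whether it exhibits the Lavrentiev phenomenon? Failing that, can one at least list the Lagrangians which do not?
\end{Question}

Both answers are negative. Recall that a counter machine has finitely many states and finitely many counters with values in $\mathbb N$. An instruction increments a counter, or tests a counter for zero and decrements it if it is positive, or halts. Such machines compute all partial recursive functions~\cite{Minsky}. Consequently a set $S\subseteq\mathbb N$ is of class $\Sigma^0_2$ exactly when there is a counter machine $U$ with
\[
S=\{k:\text{for some $j$, the machine $U$ does not halt on the input $(k,j)$}\}.
\]
We fix a $\Sigma_2^0$-complete set $S$ and such a machine $U$. Neither $S$ nor its complement is computably enumerable. The next lemma is a version of the results of~\cite{Conway,KS}. We include a proof because we need the modulus to be fixed.

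\begin{lemma}
\label{lem:conway}
There is a computable sequence of Conway maps $g_k$, all with the same modulus, such that $g_k$ is immortal if and only if $k\in S$.
\end{lemma}
\begin{proof}
Add to $U$ counters $J$, $K$, $K'$ and a scratch counter, and consider the following program.
\begin{enumerate}
\item Empty all counters except $J$ and $K$, and increment $K$.
\item Copy $K$ into $K'$, and $J$ into the second input of $U$. Add $k$ to the first input, by a single special instruction.
\item Run $U$, decrementing $K'$ before each step. If $U$ halts, then halt. If $K'$ runs out, then return to (1).
\end{enumerate}
Each inner loop decrements a counter which it does not increment. So from any configuration the program either halts or reaches the start of (1). From there, with $J=j$, it runs for ever if and only if $U$ does not halt on $(k,j)$. Thus it has an infinite run from some configuration if and only if $k\in S$.

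Assign distinct primes to the counters and the states. Let $d$ be the product of the counter primes and the squares of the state primes. Say that $N$ represents a configuration if exactly one state prime divides $N$, and its square does not. The contents of the counters are then the exponents of their primes in $N$, and other prime factors are ignored. The residue of $N$ modulo $d$ determines whether $N$ represents a configuration, its state, and which counters vanish.

Let $I$ consist of the residues of non-halting configurations. On the class $i\in I$, one step of the program is multiplication by a rational number which is at least $1/d$ and involves only the chosen primes. Fix a prime $P>2d$, and let $\alpha_i$ be this number times $P^{i+1}$. The $\alpha_i$ are distinct and at least $2$, and the extra factor does not alter the configuration represented. This defines $g_k$, and $d$ is independent of $k$.
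\end{proof}

\begin{theorem}
\label{thm:undecidable}
There is $D$ such that for every $n\geq3$, each of the following properties of $L\in\mathscr P_{n,D}$ is $\Sigma_2^0$-hard:
\begin{enumerate}[label=(\thelemma.\arabic*)]
\item $L$ exhibits the Lavrentiev phenomenon;
\item some minimizer for $L$ is not Lipschitz, or equivalently not real-analytic.
\end{enumerate}
In particular these properties are undecidable, and neither they nor their negations are computably enumerable.
\end{theorem}
\begin{proof}
Let $L_k$ be the Lagrangian which theorem~\ref{thm:main} associates to $g_k$, with $p_4^2+\dots+p_n^2$ added. The extra coordinates decouple, and are affine along minimizers. The degrees of the $L_k$ are bounded. Both properties hold if $k\in S$, and both fail if $k\notin S$.
\end{proof}

So every effective list of sufficient conditions for the absence of a gap misses some $L\in\mathscr P_{3,D}$ whose minimizers are all real-analytic. This applies to the list of everything provable in a sound, effectively axiomatized theory. It also follows that any $\Pi^0_2$ statement, such as the $3x+1$ conjecture, is equivalent to the absence of the Lavrentiev phenomenon for a Lagrangian in $\mathscr P_{3,D}$ which can be computed from the statement.

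\begin{Question}
Does the situation improve if we ask about only one boundary value problem?
\end{Question}

\begin{theorem}
\label{thm:data}
Let $n\geq3$, and let $D$ be as above. Take as input $L\in\mathscr P_{n,D}$ and rational data $u(0)=0$, $u(T)=B$.

Then no algorithm decides whether $m_1<m_\infty$, no algorithm decides whether all minimizers are Lipschitz, and no algorithm returns a rational $\mu$ with $|\mu-m_1|\leq1$.
\end{theorem}
\begin{proof}
By theorem~\ref{thm:main}, $k\in S$ if and only if $L_k$ has a gap for some rational data, and also if and only if it has a non-Lipschitz minimizer for some rational data. An algorithm of either of the first two kinds would let us enumerate $S$ by searching through the data.

Given an algorithm of the third kind, search for rational $c_0,T\in(0,1)$ and $B\in\mathbb Q^3\times\{0\}$ such that~\eqref{closed} holds for $L_k$, $\|B\|\geq T^{2/3}$, and $\mu+1<c_0T^{-1/6}/3-2$. These conditions can be checked by Tarski's procedure. If $k\in S$, then the search succeeds by~\eqref{cheap}. If it succeeds, then $m_1<m_\infty$ by~\eqref{barrier}, so $k\in S$. Again $S$ would be computably enumerable.
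\end{proof}

Numerical methods which converge to $m_1$ in spite of a gap go back to Ball and Knowles~\cite{BK}. By theorem~\ref{thm:data}, no such method has computable error bounds, tending to zero, that are valid throughout $\mathscr P_{3,D}$.

\section{The scalar case}
\label{sec:scalar}
A semialgebraic curve cannot satisfy~\eqref{osc}, so the gaps of section~\ref{sec:computes} cannot be detected by such curves. When $n=1$, every gap is detected by a single Puiseux arc.

Let $L=\sum_{k=0}^Da_k(t,y)p^k$ be regular, with $a_D\not\equiv0$. Note that $a_2>0$ everywhere. Given a point $(t_0,y_0)$ and a choice of sign, expand
\[
a_k(t_0\pm s,y_0+z)=\sum_{i,j}c_{ijk}s^iz^j.
\]

\begin{definition}
The \emph{critical exponent} at $(t_0,y_0)$ is
\[
\gamma_*\df\max\Big\{\frac{k-1-i}{k+j}:k\geq2,\ c_{ijk}\neq0\Big\}\in[1/2,1).
\]
For $s>0$ we also set
\[
W(s,z)\df\sum_{k\geq2}\Big|\sum_{i,j}c_{ijk}s^{i+1-k}z^{j+k}\Big|,\qquad
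E(s,z)\df\sum_{k\geq2}\sum_{i,j}|c_{ijk}|s^{i+1-k}|z|^{j+k}.
\]
\end{definition}

The exponent $\gamma_*$ depends only on the Newton polygons of the coefficients $a_k$. Clearly $W\leq E$, and the two differ through cancellation between monomials.

\begin{theorem}
\label{thm:scalar}
Let $n=1$ and let $L$ be a regular polynomial.

Then the following are equivalent.
\begin{enumerate}[label=(\thelemma.\arabic*)]
\item\label{gap} $L$ exhibits the Lavrentiev phenomenon.
\item\label{arc} For some point and sign there is a convergent real Puiseux series $\varphi(s)=b_0s^\gamma+\cdots$, with $b_0\neq0$ and $0<\gamma\leq\gamma_*$, such that
\[
\operatorname{ord}_sa_k(t_0\pm s,y_0+\varphi(s))>k(1-\gamma)-1\quad\text{for all }k\geq2 .
\]
\item\label{cancel} For some point and sign there is a sequence $(s_l,z_l)\to(0,0)$, with $s_l>0$, along which $W\to0$ while $E$ is bounded away from $0$.
\end{enumerate}
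Among regular polynomials of a given degree this is a semialgebraic condition on the coefficients. For regular polynomials with rational coefficients, of arbitrary degree, it is decidable.
\end{theorem}

Here the zero series has order $+\infty$. The proof rests on two estimates for $\Phi(t,y,p)\df\sum_{k\geq2}|a_k(t,y)||p|^k$.

\begin{lemma}
\label{lem:Phi}
For $(t,y)$ in a compact set and all $p$, we have $\Phi\geq cp^2$ and $c\Phi-C\leq L\leq C\Phi+C$.
\end{lemma}
\begin{proof}
The first inequality holds because $a_2>0$. The polynomial $f(r)\df\sum_{k\geq2}a_kp^kr^k$ is convex in $r$, so
\[
L-a_0-a_1p=f(1)=\int_0^1(1-r)|f''(r)|\,dr.
\]
The last expression is a norm on the span of $r^2,\dots,r^D$. It is therefore comparable to the sum of the moduli of the coefficients of $f$, which is $\Phi$. The terms $a_0+a_1p$ are absorbed by means of $\Phi\geq cp^2$.
\end{proof}

\begin{lemma}
\label{lem:log}
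Let $w$ be absolutely continuous on $[s_1,s_2]\subseteq(0,\infty)$, and suppose that $W(s,w(s))\geq\epsilon>0$ there.

Then
\[
\int_{s_1}^{s_2}\Phi(t_0\pm s,y_0+w,w')\,ds\geq4^{-D}\epsilon\Big[\log\big(s^{-1/4}|w(s)|\big)\Big]_{s_1}^{s_2}.
\]
\end{lemma}
\begin{proof}
The function $w$ does not vanish, and the derivative of the bracket is $w'/w-1/(4s)$. Where this is positive we have $|w'|\geq|w|/(4s)$, and so
\[
\Phi\geq\sum_{k\geq2}|a_k|\Big(\frac{|w|}{4s}\Big)^{k-1}|w'|\geq4^{-D}W(s,w)\frac{w'}{w}\geq4^{-D}\epsilon\Big(\frac{w'}{w}-\frac1{4s}\Big).
\]
Elsewhere the resulting inequality is trivial. It remains to integrate.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:scalar}]
Assume~\ref{cancel}. For some $c>0$ the origin lies in the closure of the semialgebraic set $\{(s,z,W(s,z)):s>0,\ E(s,z)\geq c\}$. The curve selection lemma gives a semialgebraic curve in this set which tends to the origin. Near the origin we can parametrize it by $s$, so that $z=\varphi(s)$ is a convergent Puiseux series. Since $E\geq c$, the series is non-zero, and its leading exponent $\gamma>0$ satisfies $\gamma\leq\gamma_*$. The inequalities in~\ref{arc} say exactly that $W(s,\varphi(s))\to0$. So~\ref{arc} holds.

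Assume~\ref{arc}. After translations and reflections we may take $(t_0,y_0)=(0,0)$, the sign to be $+$, and $b_0>0$. The inequalities make $\Phi(s,\varphi,\varphi')$ integrable near $0$. So by lemma~\ref{lem:Phi} the energy of $\varphi$ on $[0,T]$ tends to $0$ with $T$.

Choose $k$ for which the maximum defining $\gamma_*$ is attained. As $s\downarrow0$, the function $s^{1-k+k\gamma_*}a_k(s,xs^{\gamma_*})$ converges, locally uniformly in $x$, to a non-zero polynomial $q(x)$. Choose $\mu\in(0,b_0/2)$ such that $q$ has no zero in $[\mu,2\mu]$. There is then $\epsilon>0$ such that for small $s$,
\[
W(s,z)\geq\epsilon\quad\text{when }\mu s^{\gamma_*}\leq z\leq2\mu s^{\gamma_*},\qquad\text{and}\qquad\varphi(s)>2\mu s^{\gamma_*}.
\]
A Lipschitz function $w$ with $w(0)=0$ and $w(T)=\varphi(T)$ starts below this region, since $\gamma_*<1$, and finishes above it. So it crosses the region, from the lower boundary to the upper, on some interval $[s_1,s_2]$. As $\gamma_*\geq1/4$, lemma~\ref{lem:log} gives $\int_{s_1}^{s_2}\Phi\geq4^{-D}\epsilon\log2$. By lemma~\ref{lem:Phi}, and since $L$ is bounded below, $\LL(w)\geq c-CT$, with constants independent of $w$ and $T$. For small $T$ this gives~\ref{gap}.

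Now assume that~\ref{cancel} fails, and let $u$ be a minimizer on some $[a,b]$. We show that $m_\infty=\LL(u)$. Fix $t_0\in[a,b]$ and a side of $t_0$ within $[a,b]$. Put $y_0\df u(t_0)$ and $w(s)\df u(t_0\pm s)-y_0$. We claim that
\begin{equation}
\label{chords}
\liminf_{s\downarrow0}E(s,w(s))=0.
\end{equation}
Otherwise the failure of~\ref{cancel} gives $W(s,w(s))\geq\epsilon>0$ for all small $s$. By lemma~\ref{lem:Phi}, $\Phi$ is integrable along $u$, and $u'\in L^2$. Hence $s^{-1/4}|w(s)|\to0$. Letting $s_1\downarrow0$ in lemma~\ref{lem:log} gives $\int\Phi=\infty$, a contradiction.

The integral of $\Phi$ along the chord from $(t_0,y_0)$ to $(t_0\pm s,y_0+w(s))$ is at most $E(s,w(s))$. So by~\eqref{chords} and lemma~\ref{lem:Phi}, on either side of any point we can replace $u$ by an arbitrarily short chord, with an arbitrarily small change of energy.

It remains to see that finitely many chords suffice. By~\ref{partial} the set $\Sigma\df\{|u'|=\infty\}$ is compact, and $u$ is locally Lipschitz off it. The set $\Sigma$ has only finitely many accumulation points. This is due to Clarke and Vinter~\cite{CV86}, and we recall a proof. If $a_D(t,u(t))\neq0$, then $u\in W^{1,D}$ near $t$ by lemma~\ref{lem:Phi}. Then $L_p$ is bounded along $u$ near $t$ by~\ref{EL}, so $t\notin\Sigma$. Hence the square-free part $f$ of $a_D$ vanishes on the graph of $u$ over $\Sigma$. At an accumulation point of $\Sigma$ the graph has a vertical tangent, so there $f=f_y=0$. Since $f$ and $f_y$ are coprime in $\R(t)[y]$, their common zeros have only finitely many $t$-coordinates.

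Insert chords on each side of each accumulation point. The closed intervals which remain contain only finitely many points of $\Sigma$, and we treat these in the same way. The result is an admissible Lipschitz function with energy as close to $\LL(u)$ as we wish. So~\ref{gap} fails.

Finally, the numbers $c_{ijk}$ are polynomials in $t_0$, $y_0$, and the coefficients of $L$. Thus~\ref{cancel} is a first-order statement about these coefficients over the ordered field $\R$, and the last assertions follow from Tarski's theorem.
\end{proof}

\begin{example}
Let $L=(t^2-y^3)^2p^D+\epsilon p^2$, with $D\geq4$ even and $\epsilon>0$. Along an arc as in~\ref{arc} the leading monomials of $a_D$ must cancel, for otherwise $E\leq CW\to0$. Since $\gamma<1$, this is possible only at the origin, with $\gamma=2/3$. The arc $y=t^{2/3}$ does satisfy the order inequalities. At the origin
\[
\gamma_*=\max\Big\{\frac12,\ \frac{D-5}{D},\ \frac{D-3}{D+3},\ \frac{D-1}{D+6}\Big\},
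\]
which is at least $2/3$ exactly when $D\geq15$. So $L$ exhibits the Lavrentiev phenomenon if and only if $D\geq16$. For $D=14$ and small $\epsilon$, Ball and Mizel~\cite{BM} found singular minimizers. Thus theorem~\ref{thm:scalar} is a criterion for a gap, and not for singularity.
\end{example}

Theorems~\ref{thm:undecidable} and~\ref{thm:scalar} leave one dimension undecided. Our spiral uses two coordinates and the stored integer a third, so the construction does not descend to the plane.

\begin{Question}
Is the Lavrentiev phenomenon decidable for regular polynomials when $n=2$?
\end{Question}

\end{document}
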